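\documentclass[reqno,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\caZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bss}{\boldsymbol{\sigma}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the free energy fluctuations of the spherical Sherrington--Kirkpatrick model with sparse interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

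\begin{abstract}
Kim and Lee determined the limit and the fluctuations of the free energy of the spherical Sherrington--Kirkpatrick model whose interaction is a sparse random matrix. We give a shorter proof that uses no contour integral, no eigenvalue rigidity and no correction to the semicircle measure. The divergence theorem reduces the free energy of any symmetric matrix to a log-determinant. The Efron--Stein inequality then extracts the fluctuation of this log-determinant from the basic local semicircle law. As in the original proof, the limit law of the largest eigenvalue is an external input. It enters only in the last step at low temperature.
\end{abstract}

\section{Introduction}

In the mean-field spin glass of Sherrington and Kirkpatrick \cite{SK}, the energy of a configuration $\bss$ is the quadratic form $\langle\bss,M\bss\rangle$ of a random symmetric $N\times N$ matrix $M$. Kosterlitz, Thouless, and Jones \cite{KTJ} let $\bss$ range over a sphere. In the resulting spherical Sherrington--Kirkpatrick (SSK) model, the free energy is a function of the spectrum of $M$. For Wigner matrices, Baik and Lee \cite{BL} showed that it has Gaussian fluctuations of size $N^{-1}$ at high temperature and Tracy--Widom fluctuations of size $N^{-2/3}$ at low temperature.

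Kim and Lee \cite{KL} studied sparse interactions, the basic example being a diluted Wigner matrix with about $N^{2\phi}$ nonzero entries per row, $0<\phi<1/2$. They found that dilution leaves the limit unchanged but creates a Gaussian fluctuation of size $N^{-\phi-1/2}$ in both phases. The purpose of this paper is to derive their results by a shorter argument from weaker inputs.

\subsection{Main contribution}

We reprove the three theorems of \cite{KL}: the limit of the free energy (Theorem \ref{thm:limit}) and its fluctuations at high and at low temperature (Theorems \ref{thm:high} and \ref{thm:low}). The proof has two ingredients.
\begin{itemize}
\item (Proposition \ref{prop:var}) A variational formula gives the free energy up to $O(N^{-1}\log N)$, for every symmetric matrix and every temperature. Its proof is one application of the divergence theorem. It replaces the contour integral and both steepest-descent analyses of \cite{KL}.
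\item (Proposition \ref{prop:lss}) At distance $N^{-0.52}$ from the real axis, the fluctuation of the log-determinant is a multiple of that of $\Tr M^2$, even above the spectral edge. This follows by removing one row of $M$. It replaces the corrected spectral measure, its comparison with the semicircle measure, and the rigidity of the eigenvalues around randomly shifted locations.
\end{itemize}

Our expansions of the free energy use only the entrywise local semicircle law and the bound $\|M\|\le 2+o(1)$. These estimates are far coarser than the fluctuations in question, and they are the starting point of the rigidity theory used in \cite{KL}. The low temperature expansion contains the largest eigenvalue, whose limit law we quote, as Kim and Lee do. Remark \ref{rem:scope} describes a restriction in the published versions of that law, which affects both proofs equally.

\subsection{Related works}

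The closest earlier work is \cite{KL}, which follows the steepest-descent method of \cite{BL}. That method and rigidity are also the tools of the recent paper \cite{LL} on a soft spherical constraint. The function minimized in Proposition \ref{prop:var} is the phase function of \cite{KTJ,BL}. Comparing a spherical integral with a Gaussian one is a classical idea; see Guionnet and Ma\"ida \cite{GM} and Kume and Wood \cite{KW}. Our lower bound amounts to a dimension-free bound on the density of a positive Gaussian quadratic form at its mean. Power \cite{Po} recently obtained such a bound by isoperimetric methods, in a study of sampling from the Bingham distribution.

The local law for sparse matrices is due to Erd\H{o}s, Knowles, Yau, and Yin \cite{EKYY1}. The largest eigenvalue was studied in \cite{EKYY2,LS,HLY,HK,HY}, and the role of $\Tr M^2$ was discovered by Huang, Landon, and Yau \cite{HLY}. Shcherbina and Tirozzi \cite{ST} proved the central limit theorem for linear statistics. That $\Tr M^2$ drives the bulk eigenvalues and the smooth linear statistics was shown in \cite{He} and \cite{KL}, respectively. Bounding a variance by removing rows is standard. We apply it after subtracting the right multiple of $\Tr M^2$.

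\subsection{Organization of the paper}

Section \ref{sec:main} contains the statements and the variational formula, and Section \ref{sec:prelim} the random matrix estimates. Sections \ref{sec:high} and \ref{sec:low} treat the two temperature regimes. Section \ref{sec:lss} proves the estimate on the log-determinant. Appendix \ref{app} concerns only the quoted law of the largest eigenvalue at $\phi=1/6$.

\section{Definitions and Main Results}\label{sec:main}

\subsection{Definitions}

\begin{defn}[Sparse matrix]
Fix $0<\phi<1/2$ and put $q=N^\phi$. A real symmetric $N\times N$ matrix $M$ is \emph{sparse} if its entries $M_{ij}$, $i\le j$, are independent and centered, $\E M_{ij}^2=1/N$ for $i<j$, and
\[
c_kN^{-1}q^{2-k}\le \E|M_{ij}|^k\le C_kN^{-1}q^{2-k}
\]
for all $i,j$ and all integers $k\ge2$, with constants $c_k,C_k>0$.
\end{defn}

The eigenvalues of $M$ are $\lambda_1\ge\dots\ge\lambda_N$. As in \cite{KL}, we assume that $q^2N^{-1}\sum_{i,j}\E M_{ij}^4$ has a limit $\sigma^2$, and we set
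\[
\caZ:=\frac1N\Tr M^2-1,\qquad t:=\min\Big\{\frac23,\ \phi+\frac12\Big\}.
\]
Then $\E\caZ=O(N^{-1})$. The variable $N^{\phi+1/2}(\caZ-\E\caZ)$ is a sum of independent centered terms. Their variances add up to $2\sigma^2+o(1)$ and their fourth moments to $O(N^{-1}q^{-2})$. By Lyapunov's theorem,
\begin{equation}\label{eq:clt}
N^{\phi+\frac12}\caZ\Rightarrow\mathcal N(0,2\sigma^2).
\end{equation}

\begin{defn}[Free energy]
Let $\omega_N$ be the uniform probability measure on $S_{N-1}=\{\bss\in\R^N:\|\bss\|^2=N\}$. For $\beta>0$, put
\[
Z_N=\int_{S_{N-1}}e^{\beta\langle\bss,M\bss\rangle}\,\dd\omega_N(\bss),\qquad F_N=F_N(\beta)=\frac1N\log Z_N.
\]
\end{defn}

We write $X=o_\p(Y)$ if $X/Y\to0$ in probability, and $X=O_\p(Y)$ if $X/Y$ is tight. The constants $c,C>0$ do not depend on $N$.

\subsection{Main Results}

In the following theorems, $M$ is a sparse matrix and $\beta$ is fixed.

\begin{thm}[Limiting free energy]\label{thm:limit}
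In probability,
\[
F_N(\beta)\to F_0(\beta):=\begin{cases}\beta^2,&0<\beta\le1/2,\\ 2\beta-\frac12\log(2\beta)-\frac34,&\beta>1/2.\end{cases}
\]
\end{thm}

\begin{thm}[High temperature regime]\label{thm:high}
Let $\beta<1/2$. There is a deterministic $F(\beta)=F_0(\beta)+O(N^{-2\phi})$ such that $F_N=F(\beta)+\beta^2\caZ+o_\p(N^{-\phi-1/2})$. In particular,
\[
N^{\phi+\frac12}\big(F_N-F(\beta)\big)\Rightarrow\mathcal N(0,2\sigma^2\beta^4).
\]
\end{thm}

\begin{thm}[Low temperature regime]\label{thm:low}
Let $\beta>1/2$.
\begin{enumerate}
\item[(i)] For every deterministic $L=2+O(N^{-2\phi})$ there is a deterministic $F(\beta)=F_0(\beta)+O(N^{-2\phi})$ such that
\begin{equation}\label{eq:low}
F_N=F(\beta)+\Big(\beta-\frac12\Big)(\lambda_1-L)+\frac{\caZ}4+o_\p\big(N^{-t}+|\lambda_1-L|\big).
\end{equation}
\item[(ii)] If $L$ is the centering in the edge law \textup{(E)} of Section \ref{sec:prelim}, then
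\[
N^t\Big[F_N-F(\beta)-\Big(\beta-\frac12\Big)N^{-2/3}\chi_{TW_1}-\Big(\beta-\frac14\Big)N^{-\phi-\frac12}\chi_N\Big]\to0
\]
in probability. Here $\chi_{TW_1}$ and $\chi_N$ are asymptotically independent random variables, whose limit laws are the GOE Tracy--Widom law $TW_1$ and $\mathcal N(0,2\sigma^2)$.
\end{enumerate}
\end{thm}

\subsection{Main idea of proof}

Define
\begin{gather*}
R(z)=(z-M)^{-1},\qquad g_N(z)=\frac1N\Tr R(z),\qquad U_N(z)=\frac1N\log|\det(z-M)|,\\
\Phi_N(x)=\beta x-\tfrac12U_N(x)-\tfrac12\log(2e\beta).
\end{gather*}
On $(\lambda_1,\infty)$, the function $g_N=U_N'$ decreases from $\infty$ to $0$. So $\Phi_N$ is convex there, and its minimizer $\gamma$ is the unique solution of $g_N(\gamma)=2\beta$.

\begin{prop}[Variational formula]\label{prop:var}
For every real symmetric matrix of size $N\ge2$ and every $\beta>0$,
\[
F_N=\Phi_N(\gamma)+O(N^{-1}\log N),
\]
with an absolute implied constant.
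\end{prop}

\begin{proof}
Let $X$ be a centered Gaussian vector with covariance $K=R(\gamma)/(2\beta)$ and density $\rho$. By the choice of $\gamma$, we have $\Tr K=N$. Let $B$ be the ball bounded by $S_{N-1}$, let $V$ be its volume, and put
\begin{equation}\label{eq:I}
I:=\int\rho\,\dd\omega_N=(\beta/\pi)^{N/2}\,e^{\frac N2U_N(\gamma)-N\beta\gamma}\,Z_N.
\end{equation}
Since $\rho$ decreases along rays from the origin, $VI\le\int_B\rho\le1$.

For a lower bound, observe that $\operatorname{div}(\rho(v)Kv)=(N-\|v\|^2)\rho(v)$. The sphere has area $\sqrt N\,V$ and outer normal $\bss/\sqrt N$, so the divergence theorem gives
\[
\E(N-\|X\|^2)_+=V\int\langle\bss,K\bss\rangle\rho(\bss)\,\dd\omega_N(\bss)\le N\|K\|\,VI.
\]
On the other hand, $N-\|X\|^2=\sum_ik_i(1-\xi_i^2)$, where $k_1=\|K\|,k_2,\dots,k_N$ are the eigenvalues of $K$ and the $\xi_i$ are independent standard Gaussians. By Jensen's inequality conditionally on $\xi_1$, the left side is at least $\|K\|\,\E(1-\xi_1^2)_+$.

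Hence $c/N\le VI\le1$. Take logarithms, and use \eqref{eq:I} together with Stirling's formula $\log V=\frac N2\log(2\pi e)+O(\log N)$.
\end{proof}

It remains to replace the random point $\gamma$ by a deterministic point slightly above the real axis. At high temperature the cost is of second order, because $\gamma$ is a minimizer. At low temperature $\gamma$ sticks to $\lambda_1$, and the local law bounds the cost.

\section{Preliminaries}\label{sec:prelim}

Let $\nu_{sc}$ be the semicircle measure on $[-2,2]$, and set
\[
g(z)=\int\frac{\dd\nu_{sc}(u)}{z-u},\qquad U(z)=\int\log|z-u|\,\dd\nu_{sc}(u)=\frac12\re g(z)^2-\log|g(z)|.
\]
We use the following standard facts: $g+1/g=z$ and $|g|\le1$; $|\im g(2+\ii y)|\asymp\sqrt y$ for $0<y\le1$; and $U$ is continuous in the plane and $C^1$ on $\R$, with $U'(2)=g(2)=1$.

Put $\Phi(x)=\beta x-\frac12U(x)-\frac12\log(2e\beta)$ and $D=U_N-U$, so that $\Phi_N=\Phi-D/2$. Since $g(b+1/b)=b$ for $0<b\le1$,
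\begin{equation}\label{eq:F0}
F_0(\beta)=\Phi\Big(2\beta+\frac1{2\beta}\Big)\quad(\beta<1/2),\qquad F_0(\beta)=\Phi(2)\quad(\beta>1/2).
\end{equation}

An event holds \emph{with high probability} if its complement has probability $O(N^{-p})$ for every $p$. Throughout, $z=x+\ii y$.

\begin{prop}[Norm bound and local law]\label{prop:local}
Let $M$ be sparse and $\delta,\epsilon>0$. With high probability $\|M\|\le2+\delta$. Also, uniformly in $|x|\le10$ and $N^{-3/4}\le y\le10$, with high probability
\[
\max_{i,j}|R_{ij}(z)-\delta_{ij}g(z)|\le N^\epsilon\big(q^{-1}+(Ny)^{-1/2}\big).
\]
\end{prop}

The local law is \cite[Theorem 2.8]{EKYY1}, in the form given for our class of matrices in \cite[Proposition 2.5 and Remark 2.7]{HK}. The norm bound is the usual moment-method estimate; see \cite[Lemma 4.3]{EKYY1} and \cite{Vu}. (To reduce to bounded entries, delete the diagonal, truncate at $q^{-1/2}$ and recenter. With high probability this changes the norm by $o(1)$.) Together the two estimates give $\lambda_1\to2$ in probability.

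We fix the parameters
\[
\eta=N^{-0.52},\qquad \psi_y=N^{\phi/100}\big(q^{-1}+(Ny)^{-1/2}\big),\qquad \psi=\psi_\eta=N^{\phi/100}(q^{-1}+N^{-0.24}).
\]
They satisfy
\begin{equation}\label{eq:par}
\psi\to0,\qquad \eta^2\le\frac1N,\qquad \eta\psi=o(N^{-t}),\qquad \frac1{N\eta^{1/2}}+\frac{\psi^2}{N\eta^{3/2}}=o\big(q^{-2}+N^{-2/3}\big).
\end{equation}
For fixed $\delta\in(0,1]$, let $\Omega$ be the event that $\|M\|\le2+\delta$ and
\begin{equation}\label{eq:Omega}
\max_{i,j}|R_{ij}(z)-\delta_{ij}g(z)|\le\max\{\psi_y,\psi\}\qquad\text{for all }x\in\R,\ y\ge N^{-3/4}.
\end{equation}
This event holds with high probability. Indeed, a union bound over a polynomially fine grid gives the bound $\psi_y/2$ simultaneously on the domain of Proposition \ref{prop:local}. By conjugation symmetry and $\|M\|\le3$, we get the bound $\psi/2+O(\eta)\le\psi$ on the whole boundary of the square $[-10,10]^2$. Outside the square, $R_{ij}-\delta_{ij}g$ is analytic and vanishes at infinity, so the maximum principle applies.

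The next proposition is proved in Section \ref{sec:lss}.

\begin{prop}[Linear spectral statistics]\label{prop:lss}
Let $z=x+\ii\eta$, where $x$ is deterministic and may depend on $N$. In each of the following cases, $d_N$ denotes a deterministic number of size $O(q^{-2})$.
\begin{enumerate}
\item[(i)] Uniformly for $x$ in a compact subset of $(2,\infty)$,
\begin{gather*}
D(z)=d_N-\tfrac12g(x)^2\caZ+o_\p(N^{-\phi-1/2}),\\
\E g_N(z)=g(z)+O(q^{-2}),\qquad \Var g_N(z)=O(N^{-1}).
\end{gather*}
\item[(ii)] If $x=2+O(q^{-2})$, then $D(z)=d_N-\frac12\caZ+o_\p(N^{-t})$.
\end{enumerate}
\end{prop}

Finally, the \emph{edge law} is the following statement, used only for Theorem \ref{thm:low}(ii).
\begin{enumerate}
\item[(E)] There is a deterministic $L=2+O(q^{-2})$ with these properties. If $\phi<1/6$, then $\lambda_1-L-\caZ=o_\p(N^{-\phi-1/2})$. If $\phi\ge1/6$, then $N^{2/3}(\lambda_1-L-\caZ)\Rightarrow TW_1$, and for $\phi=1/6$ this variable is asymptotically independent of $N^{2/3}\caZ$.
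\end{enumerate}
For $\phi<1/6$, see \cite[Theorem 1.2 and Remark 1.3]{HK}; the centering is identified in Lemma 2.10 and Section 4 there. For $\phi>1/6$, see \cite[Theorem 2.10]{LS} and \cite[Theorem 1.7 and Remark 2.5]{HY}. For $\phi=1/6$, see \cite[Theorem 1.6]{HLY} and Appendix \ref{app}.

\begin{rem}\label{rem:scope}
Kim and Lee quote a stronger form of (E) as a known result for all sparse matrices \cite[Proposition 3.8]{KL}. The references above cover every sparse matrix when $\phi<1/6$, and those with identically distributed entries when $\phi\ge1/6$. We do not prove (E) for non-identically distributed entries with $\phi\ge1/6$. In that case Theorem \ref{thm:low}(ii) is conditional on (E), exactly as the proof in \cite{KL} is. Some such input is unavoidable, since by \eqref{eq:low} the fluctuation of $F_N$ for $\phi>1/6$ is that of $(\beta-\frac12)\lambda_1$. Theorems \ref{thm:limit}, \ref{thm:high} and \ref{thm:low}(i) do not use (E) and hold for every sparse matrix.
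\end{rem}

\section{High Temperature Case}\label{sec:high}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Let $x_0=2\beta+\frac1{2\beta}>2$, so that $g(x_0)=2\beta$. Choose $\delta\in(0,1]$ with $x_0\ge2+3\delta$, and let $J=[x_0-\delta,x_0+\delta]$. On $\Omega$, the interval $J$ lies at least $\delta$ to the right of the spectrum. As $\eta^2\le1/N$, for $x\in J$ we have
\begin{equation}\label{eq:real}
U_N(x+\ii\eta)=U_N(x)+O(N^{-1}),\qquad \re g_N(x+\ii\eta)=g_N(x)+O(N^{-1}).
\end{equation}
The same holds for $U$ and $g$.

Since $g'\le-c$ on $J$, Proposition \ref{prop:lss}(i) and the intermediate value theorem give a deterministic point $\wh\gamma=x_0+O(q^{-2})$ with $\re\E g_N(\wh\gamma+\ii\eta)=2\beta$. By \eqref{eq:real} and the variance bound in that proposition,
\[
\Phi_N'(\wh\gamma)=\beta-\tfrac12g_N(\wh\gamma)=O_\p(N^{-1/2}).
\]
On $\Omega$ we have $g_N=g+O(\psi)$ on $J$, so $\gamma\in J$ for large $N$. We also have $\Phi_N''\ge c$ on $J$. Therefore
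\[
0\le\Phi_N(\wh\gamma)-\Phi_N(\gamma)\le\frac{\Phi_N'(\wh\gamma)^2}{2c}=O_\p(N^{-1}).
\]
Propositions \ref{prop:var} and \ref{prop:lss}(i), together with \eqref{eq:real}, now give
\begin{align*}
F_N&=\Phi(\wh\gamma)-\tfrac12D(\wh\gamma+\ii\eta)+O_\p(N^{-1}\log N)\\
&=\Phi(\wh\gamma)-\tfrac12d_N+\tfrac14g(\wh\gamma)^2\caZ+o_\p(N^{-\phi-1/2}).
\end{align*}
Set $F(\beta)=\Phi(\wh\gamma)-d_N/2$, which is $F_0(\beta)+O(q^{-2})$ by \eqref{eq:F0}. Since $g(\wh\gamma)\to2\beta$, the theorem follows from \eqref{eq:clt}.
\end{proof}

\section{Low Temperature Case}\label{sec:low}

\begin{proof}[Proof of Theorem \ref{thm:low}]
We work on $\Omega$, with $\delta=1$. Since $g_N(\gamma)=2\beta$ and every $\gamma-\lambda_i$ is positive,
\begin{equation}\label{eq:vertical}
|g_N(\gamma+\ii y)|\le2\beta,\qquad |g_N(\gamma+\ii y)-2\beta|\le\frac{2\beta y}{\gamma-\lambda_1}\qquad(y>0).
\end{equation}
At $y=N^{-3/4}$, the bound \eqref{eq:Omega} gives $|g_N(\gamma+\ii y)|\le1+o(1)$. As $2\beta>1$, the second inequality forces
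\begin{equation}\label{eq:stick}
0<\gamma-\lambda_1\le CN^{-3/4}.
\end{equation}

In the upper half-plane $|\nabla D|=|g_N-g|$. Integrate along the segments from $\gamma$ to $\gamma+\ii\eta$ and from there to $L+\ii\eta$. Using \eqref{eq:vertical} below height $N^{-3/4}$ and \eqref{eq:Omega} above it, we find
\[
|D(\gamma)-D(L+\ii\eta)|\le CN^{-3/4}+\int_0^\eta\psi_y\,\dd y+\psi|\gamma-L|=o\big(N^{-t}+|\lambda_1-L|\big),
\]
because the integral is at most $2\eta\psi$. Moreover $\gamma\to2$ in probability, $L\to2$ and $\Phi'(2)=\beta-\frac12$, so
\[
\Phi(\gamma)=\Phi(L)+\big(\beta-\tfrac12+o_\p(1)\big)(\gamma-L).
\]
Insert these two estimates in $F_N=\Phi(\gamma)-\frac12D(\gamma)+O(N^{-1}\log N)$, and apply \eqref{eq:stick} and Proposition \ref{prop:lss}(ii). This gives \eqref{eq:low} with $F(\beta)=\Phi(L)-d_N/2$, which is $F_0(\beta)+O(q^{-2})$ by \eqref{eq:F0}. Part (i) is proved.

Under (E) we have $\lambda_1-L=O_\p(N^{-t})$, so \eqref{eq:low} becomes
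\[
F_N-F(\beta)=\big(\beta-\tfrac12\big)(\lambda_1-L-\caZ)+\big(\beta-\tfrac14\big)\caZ+o_\p(N^{-t}).
\]
For $\phi=1/6$, part (ii) follows with $\chi_{TW_1}=N^{2/3}(\lambda_1-L-\caZ)$ and $\chi_N=N^{\phi+1/2}\caZ$. For $\phi>1/6$ the second term is $o_\p(N^{-t})$, so we keep $\chi_{TW_1}$ and take for $\chi_N$ an $\mathcal N(0,2\sigma^2)$ variable independent of $M$. For $\phi<1/6$ the first term is $o_\p(N^{-t})$, so we keep $\chi_N$ and take for $\chi_{TW_1}$ a $TW_1$ variable independent of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
For $\beta<1/2$, use Theorem \ref{thm:high}. For $\beta>1/2$, use \eqref{eq:low} with $L=2$ and the convergence $\lambda_1\to2$. The case $\beta=1/2$ follows because $F_0$ is continuous and $|F_N(\beta)-F_N(\beta')|\le\|M\|\,|\beta-\beta'|$.
\end{proof}

\section{Linear Spectral Statistics}\label{sec:lss}

Let $M^{(i)}$ be $M$ with row and column $i$ removed. The blocks $(M_{ik})_{k\le i}$, $1\le i\le N$, are independent, and $M^{(i)}$ does not involve the $i$-th block. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} therefore gives
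\begin{equation}\label{eq:ES}
\Var f(M)\le\sum_{i=1}^N\E\big|f(M)-f_i(M^{(i)})\big|^2
\end{equation}
for any square-integrable functions $f,f_1,\dots,f_N$, real or complex.

\begin{lem}\label{lem:row}
Let $z=x+\ii y$ be deterministic with $x$ bounded, and write $g=g(z)$ and $\wh g=\E g_N(z)$. Suppose that $\eta\le y\le1$, and that $W\in[1,N]$ is a deterministic number with $\max_i\sum_k|R_{ik}(z)|^2\le W$ on $\Omega$. Then
\begin{align}
\Var\Big(U_N(z)+\tfrac12\re(g^2)\caZ\Big)&\le C\Big(\frac{\psi^2}{Nq^2}+\frac W{N^2}\Big),\label{eq:varU}\\
\Var g_N(z)&\le CW^2/N,\label{eq:varg}\\
|\wh g-g|\,|z-g-\wh g|&\le C\big(q^{-2}+W^2/N\big).\label{eq:mean}
\end{align}
If instead $y\ge1$, then $|\wh g-g|\le Cq^{-2}y^{-3}$.
\end{lem}

\begin{proof}
Fix $i$, let $h=(M_{ki})_{k\ne i}$, and put
\[
T=(z-M^{(i)})^{-1},\qquad s=\frac1N\Tr T,\qquad a=\frac1{z-s},\qquad Y=M_{ii}+h^{\mathsf T}Th-s.
\]
The Schur complement formulas read
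\begin{equation}\label{eq:schur}
\frac{\det(z-M)}{\det(z-M^{(i)})}=\frac1{R_{ii}}=\frac{1-aY}a,\qquad T_{kl}=R_{kl}-\frac{R_{ki}R_{il}}{R_{ii}},\qquad g_N-s=\frac{(R^2)_{ii}}{NR_{ii}}.
\end{equation}
If $A$ is a complex symmetric matrix depending only on $M^{(i)}$, expanding the square gives
\begin{equation}\label{eq:quad}
\E\Big|M_{ii}+h^{\mathsf T}Ah-\frac1N\Tr A\Big|^2\le\frac CN+\frac C{Nq^2}\sum_k\E|A_{kk}|^2+\frac2{N^2}\sum_{k\ne l}\E|A_{kl}|^2.
\end{equation}

Assume first that $\eta\le y\le1$. We always have $\|R\|,\|T\|,|a|\le1/y$ and $|1-aY|=|a/R_{ii}|\ge cy^2$. So the moments of all variables below are bounded by powers of $N$. By Cauchy--Schwarz, $\Omega^c$ contributes $O(N^{-10})$ to every expectation.

Since $z$ is bounded, $|g|\ge c$. On $\Omega$, the formulas \eqref{eq:Omega}, \eqref{eq:schur} and $z-g=1/g$ give
\[
T_{kk}=g+O(\psi),\qquad a=g+O(\psi),\qquad Y=O(\psi),\qquad \sum_{k,l}|T_{kl}|^2\le C(NW+W^2)\le CNW.
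\]
Let $Y'=Y-g\big(\|h\|^2-\frac{N-1}N\big)$. Applying \eqref{eq:quad} with $A=T$ and with $A=T-g$, we get
\begin{equation}\label{eq:Y}
\E|Y|^2\le C\Big(\frac1{q^2}+\frac WN\Big),\qquad \E|Y'|^2\le C\Big(\frac{\psi^2}{q^2}+\frac WN\Big).
\end{equation}

\emph{The variances.} Take
\begin{align*}
f&=\log|\det(z-M)|+\tfrac12\re(g^2)\Tr M^2,\\
f_i&=\log|\det(z-M^{(i)})|-\log|a|+\tfrac12\re(g^2)\Big(\Tr (M^{(i)})^2+2\,\frac{N-1}N\Big).
\end{align*}
Since $\Tr M^2=\Tr(M^{(i)})^2+2\|h\|^2+M_{ii}^2$, on $\Omega$ we have
\[
f-f_i=\log|1-aY|+\re(g^2)\Big(\|h\|^2-\frac{N-1}N+\frac{M_{ii}^2}2\Big)=-\re(gY')+O\big(\psi|Y|+M_{ii}^2\big).
\]
By \eqref{eq:Y}, $\E|f-f_i|^2\le C(\psi^2q^{-2}+W/N)$. Now \eqref{eq:ES}, divided by $N^2$, gives \eqref{eq:varU}. Likewise $|g_N-s|\le CW/N$ on $\Omega$ by \eqref{eq:schur}, and \eqref{eq:ES} gives \eqref{eq:varg}.

\emph{The mean.} By \eqref{eq:schur}, $R_{ii}=a+aR_{ii}Y$. Using this twice, together with the last identity in \eqref{eq:schur},
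\[
(z-g_N)R_{ii}=1+aY+aR_{ii}Y^2-\frac1N(R^2)_{ii}.
\]
Here $\E[aY]=0$, because $a$ depends only on $M^{(i)}$ and $\E[Y\mid M^{(i)}]=0$. Take expectations, average over $i$, and use $1=(z-g)g$. The result is
\begin{equation}\label{eq:SD}
|\wh g-g|\,|z-g-\wh g|=|(z-\wh g)\wh g-1|\le\Var g_N+\max_i\E\Big[|aR_{ii}Y^2|+\frac{|(R^2)_{ii}|}N\Big].
\end{equation}
Thus \eqref{eq:mean} follows from \eqref{eq:varg} and \eqref{eq:Y}.

Finally, let $y\ge1$. Then \eqref{eq:quad} gives $\E|Y|^2\le Cq^{-2}$. The Ward identity $\sum_k|R_{ik}|^2=|\im R_{ii}|/y$ gives $|g_N-s|\le1/(Ny)$, so $\Var g_N\le1/(Ny^2)$. Since $|a|,\|R\|\le1/y$, the right side of \eqref{eq:SD} is at most $Cq^{-2}y^{-2}$. On the left, $|z-g-\wh g|\ge y$, because $g$ and $\wh g$ have negative imaginary parts.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lss}]
We have $\partial_y\E D=-\im(\wh g-g)$, and $\E D(x+\ii y)\to0$ as $y\to\infty$. The last assertion of Lemma \ref{lem:row} therefore gives
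\begin{equation}\label{eq:ED}
|\E D(x+\ii\eta)|\le\int_\eta^1|\wh g-g|(x+\ii y)\,\dd y+Cq^{-2}.
\end{equation}
Note also that $\wh g=g+O(\psi)$ for $y\ge\eta$, by \eqref{eq:Omega}.

(i) Choose $\delta\in(0,1]$ such that $x\ge2+2\delta$ on the compact set. Then we may take $W=\delta^{-2}$ for all $y\in[\eta,1]$, and $|z-g-\wh g|=|z^2-4|^{1/2}+O(\psi)\ge c$. By \eqref{eq:mean}, $\wh g-g=O(q^{-2})$, so $d_N:=\E D(x+\ii\eta)=O(q^{-2})$ by \eqref{eq:ED}. The right side of \eqref{eq:varU} is $o(N^{-1-2\phi})$. Chebyshev's inequality now gives the expansion of $D$, since $\E\caZ=O(N^{-1})$ and $g(x+\ii\eta)=g(x)+o(1)$. The variance bound is \eqref{eq:varg}.

(ii) By the Ward identity we may take $W=2/\eta$ at $z=x+\ii\eta$. The right side of \eqref{eq:varU} is then $O(\psi^2N^{-1-2\phi}+N^{-1.48})=o(N^{-2t})$. Since $g(z)\to1$,
\[
D(z)=\E D(z)-\tfrac12\caZ+o_\p(N^{-t}).
\]
It remains to show that $\E D(z)=O(q^{-2})+o(N^{-2/3})$. Moving $z$ horizontally to $2+\ii\eta$ changes $\E D$ by $O(\psi q^{-2})$. At the point $2+\ii y$, $\eta\le y\le1$, the Ward identity allows $W=C(\sqrt y+\psi)/y$, and the factor $|z-g-\wh g|$ is at least $|\im g|\ge c\sqrt y$. By \eqref{eq:mean} and \eqref{eq:ED},
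\begin{align*}
|\E D(2+\ii\eta)|&\le C\int_\eta^1\Big(\frac1{q^2}+\frac1{Ny}+\frac{\psi^2}{Ny^2}\Big)\frac{\dd y}{\sqrt y}+\frac C{q^2}\\
&\le C\Big(\frac1{q^2}+\frac1{N\eta^{1/2}}+\frac{\psi^2}{N\eta^{3/2}}\Big),
\end{align*}
and \eqref{eq:par} finishes the proof.
\end{proof}

\appendix
\section{Independence in the edge law at $\phi=1/6$}\label{app}

Let $\phi=1/6$, and let the entries $M_{ij}$, $i\le j$, be identically distributed with cumulants $(k-1)!\,\mathcal C_kN^{-1}q^{2-k}$. Put $A=N^{2/3}(\lambda_1-L-\caZ)$ and $B=N^{2/3}\caZ$. Theorem 1.6 of \cite{HLY} states that $A\Rightarrow TW_1$ and $A+B\Rightarrow TW_1*\mathcal N(0,2\sigma^2)$. The centering satisfies
\[
L=2+6\mathcal C_4q^{-2}+(120\mathcal C_6-81\mathcal C_4^2)q^{-4}+O(q^{-6});
\]
see \cite[Section 2.2]{HLY} and \cite[Remark 2.5]{HY}. The asymptotic independence of $A$ and $B$ is taken as known in \cite{KL}. For completeness we deduce it from these statements by exponential tilting, in the spirit of Le Cam's third lemma.

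Let $(A_\infty,B_\infty)$ be a subsequential limit in law of $(A,B)$, and fix $\theta>0$. Let $\p_\theta$ have density proportional to $e^{-\theta B'}$ with respect to $\p$, where
\[
B'=2N^{-1/3}\sum_{i\le j}\big(M_{ij}^2-N^{-1}\big)=B+o_\p(1).
\]
The inequality $e^{-u}\le1-u+u^2/2$ for $u\ge0$ shows that $\E e^{-2\theta B'}$ is bounded. By uniform integrability, the law of $A$ under $\p_\theta$ converges along the subsequence to the law $\nu_\theta$ of $A_\infty$ weighted by $e^{-\theta B_\infty}/\E e^{-\theta B_\infty}$.

Under $\p_\theta$ the entries are still independent and identically distributed, and their $k$-th moments have changed by $O(N^{-5/3}q^{2-k})$ for $k\ge1$. Hence $M=rM'+\mu\mathbf 1\mathbf 1^{\mathsf T}$ with deterministic $r=1+O(N^{-2/3})$ and $\mu=O(N^{-3/2})$, where $M'$ has centered entries of variance $1/N$. The numbers $\mathcal C_k$ of $M'$ differ from the original ones by $O(N^{-2/3})$. So \cite{HLY} applies to $M'$, with centering $L+o(N^{-2/3})$.

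Up to errors that are $o(N^{-2/3})$ in $\p_\theta$-probability, we have $r\lambda_1(M')=\lambda_1(M')+2(r-1)$ and $\caZ=\caZ(M')+2(r-1)$. Thus
\[
N^{2/3}\big(r\lambda_1(M')-L-\caZ\big)\Rightarrow TW_1\qquad\text{under }\p_\theta.
\]
Now $\lambda_1\ge r\lambda_1(M')$ if $\mu\ge0$, and the reverse inequality holds if $\mu\le0$. Passing to a further subsequence on which $\mu$ has one sign, we see that $\nu_\theta$ and $TW_1$ are stochastically ordered. On the other hand, the known law of $A_\infty+B_\infty$ gives
\[
\int e^{-\theta u}\,\dd\nu_\theta(u)=\frac{\E e^{-\theta(A_\infty+B_\infty)}}{\E e^{-\theta B_\infty}}=\int e^{-\theta u}\,\dd TW_1(u)<\infty.
\]
Two stochastically ordered laws that give the same finite integral to a strictly monotone function are equal. So $\nu_\theta=TW_1$, that is,
\[
\E\big[\varphi(A_\infty)e^{-\theta B_\infty}\big]=\E\varphi(A_\infty)\,\E e^{-\theta B_\infty}
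\]
for all bounded measurable $\varphi$ and all $\theta>0$. By uniqueness of Laplace transforms, $A_\infty$ and $B_\infty$ are independent. \qed

\end{document}
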